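\documentclass[prd, twocolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Vortex formation before unpairing in a large rotating Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A trapped Fermi superfluid can take up angular momentum by breaking
pairs at its edge or by admitting a vortex. We obtain both critical
rotation frequencies in closed form for a cylindrical harmonic trap at
zero temperature, in the limit of a large particle number $\cN$ per
unit length. We use the quasiclassical form of Hartree-Fock-Bogoliubov
theory, and control the self-consistent pairing field at the edge by
upper and lower bounds. At fixed interaction strength $k_F|a|$ the
unpairing frequency tends to
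$(2/\pi)\,\omega\,(a/\lambda)^2\ln^2(2\mu/\hbar\omega)$. It exceeds the
vortex frequency by a factor that grows like $\ln\cN$. The direct
transition from the fully paired gas to the vortex phase, conjectured by
Warringa and Sedrakian, therefore exists. It ends in a triple point at
$k_F|a|\simeq\frac54(\pi/\ln\cN)^{1/2}$.
\end{abstract}

\maketitle

\section{Introduction}

Quantized vortices are the clearest evidence that a cold two-component
Fermi gas is superfluid \cite{Zwierlein}. They are not its only response
to rotation. Pairing is weak near the edge of the cloud, and the
fermions there can unpair and follow the trap
\cite{Bausmerth,Urban,Iskin}. This article determines which of the two
happens first in a large cloud.

Warringa and Sedrakian \cite{WS} studied the competition by solving the
Hartree-Fock-Bogoliubov (HFB) equations numerically in a cylindrical
trap. They distinguished a fully paired vortex-free phase (A), a
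vortex-free phase with unpaired fermions (B), and a vortex phase (C).
For $\cN=200$ and $1000$ particles per oscillator length, the unpairing
frequency $\Omega_u$ always lay below the vortex frequency $\Omega_c$.
They conjectured that a direct transition from A to C might appear at
larger $\cN$. The numerical phase diagram was later extended to other
particle numbers, to nonzero temperature and to imbalance
\cite{Warringa}. Rotating clouds have also been treated with
coarse-grained equations for the pairing field \cite{Simonucci,Klimin}.
To our knowledge the conjecture has remained open.

One side of the comparison is understood. Bruun and Viverit \cite{BV}
found $\Omega_c$ for a large cloud, assuming that no pairs are broken.
The difficulty lies in $\Omega_u$. In the local density approximation
pairs break where the pairing field is smaller than the Doppler shift
\cite{Urban}. The local pairing field vanishes exponentially at the
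edge, so this criterion gives $\Omega_u=0$.

The true threshold is set by Andreev states bound to the edge
\cite{Baranov,BH,Ohashi}, which are relatives of the de
Gennes--Saint-James states of a normal film on a superconductor
\cite{dGSJ}. Their scaling with particle number is known at unitarity
\cite{Son,Beane}. On the BCS side they depend on the self-consistent
pairing field in a region where gradient expansions fail and the
proximity effect has a long range \cite{Alexandrov}.

We bound the self-consistent pairing field in this region from both
sides. This gives $\Omega_u$, including its prefactor. It also lets us
extend the formula of Ref.~\cite{BV} to a gas with an unpaired shell.
Comparing the two frequencies confirms the conjecture and locates the
triple point. In addition we derive the critical exponent $\beta=1$ that
was found numerically in Ref.~\cite{WS}.

Section~\ref{sec:setup} defines the model and Sec.~\ref{sec:qc} states
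its quasiclassical form. We bound the pairing field in
Sec.~\ref{sec:gap}, find the edge levels in Sec.~\ref{sec:andreev}, and
compute the free energy of a vortex in Sec.~\ref{sec:vortex}. The phase
diagram is assembled in Sec.~\ref{sec:results}, where
Eqs.~(\ref{eq:Ou}), (\ref{eq:Oc}) and (\ref{eq:triple}) are the main
results. Section~\ref{sec:conclusions} concludes. The two appendices
prove the bounds.

\section{Setup}
\label{sec:setup}

We use the model of Ref.~\cite{WS}. Two equally populated components of
mass $M$ interact with scattering length $a<0$. They are held in the
potential $M\omega^2\rho^2/2$, which is uniform along $z$ and rotates
with frequency $\Omega$. The temperature is zero. We set
$\hbar=M=\omega=1$, so lengths are measured in
$\lambda=(\hbar/M\omega)^{1/2}$. Extensive quantities are per unit
length.

The pairing field is $\Delta(\rho)\rme^{\rmi\kappa\phi}$ with real
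$\Delta$. Phase A is the solution with $\kappa=0$ and $\Delta\geq0$ at
$\Omega=0$. Rotation lowers a quasiparticle energy $E$ by $\Omega\ell$,
where $\ell$ is its angular momentum. The solution is unchanged until a
level reaches zero, which happens at \cite{WS}
\begin{equation}
\Omega_u=\min|E/\ell| .
\label{eq:defOu}
\end{equation}
As in Ref.~\cite{WS}, $\Omega_c$ is the lowest frequency at which the
free energies $F_\kappa$ for $\kappa=0$ and $\kappa=1$ are equal.

Let $k(\rho)$ be the local Fermi momentum and $n=k^3/3\pi^2$ the total
density. Their central values are $k_0$ and $n_0$. The inverse local
coupling and the central coupling are
\begin{equation}
y(\rho)=\frac{\pi}{2|a|k(\rho)},\qquad
\gamma=\frac{1}{y(0)}=\frac{2k_0|a|}{\pi}.
\end{equation}
We take $\gamma\leq2/3$, which covers the range $k_0|a|\leq1$. With the
Hartree term included, the Thomas-Fermi profile obeys
\begin{equation}
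k^2\Bigl(1-\frac{2}{3y}\Bigr)=R^2-\rho^2,\quad
-k\frac{\rmd k}{\rmd\rho}=\frac{\rho}{1-1/y},
\label{eq:TF}
\end{equation}
where $R^2=2\mu$ and $\mu$ is the chemical potential. Hence
$R^2\leq k_0^2\leq9R^2/5$ and
\begin{equation}
\cN=\frac{2k_0^5}{15\pi}\Bigl(1-\frac{5\gamma}{6}\Bigr).
\label{eq:N}
\end{equation}
Since $y$ increases from $1/\gamma$ on the axis to infinity at $\rho=R$,
it can serve as a radial coordinate.

Our large parameter $\Lambda$ and the relative error $\delta$ are
\begin{equation}
\Lambda=\ln R^2=\tfrac25\ln\cN+O(1),\qquad
\delta=\frac{\ln\Lambda}{\Lambda}.
\end{equation}
The paired core will turn out to end at $y\simeq\Lambda$. The Fermi
momentum there defines the parameter $s$,
\begin{equation}
k_s=\frac{\pi}{2|a|\Lambda},\qquad
s=\frac{k_s}{R}\geq\frac{1}{\gamma\Lambda}\geq\frac{3}{2\Lambda}.
\label{eq:s}
\end{equation}
We let $\Lambda\to\infty$ with $s\leq s_0$ for a fixed $s_0<1$. This
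includes the limit at fixed $k_0|a|$, in which $s\to0$. The letters $c$
and $C$ denote positive constants that depend only on $s_0$.

\section{Quasiclassical equations}
\label{sec:qc}

In a large cloud the Bogoliubov-de Gennes equation reduces to the
Andreev equation \cite{Andreev,Baranov}
\begin{equation}
\bigl[-\rmi\sigma_z\partial_t+\Delta(t)\sigma_x-\nu(t)\bigr]\psi=E\psi .
\label{eq:andreev}
\end{equation}
Here $t$ is the time along a classical orbit at the Fermi energy,
labeled by $\ell$ and $p_z$. The Doppler shift is
$\nu=\ell(\Omega-\kappa/2\rho^2)$. By Eq.~(\ref{eq:TF}), the variable
$X=\rho^2$ moves according to
\begin{equation}
\ddot X=2\Bigl(k^2-p_z^2-\frac{X}{1-1/y}\Bigr).
\label{eq:orbit}
\end{equation}

The Eilenberger propagators \cite{Eilenberger} at imaginary energy
$\rmi\epsilon$ can be written as \cite{Schopohl}
\begin{equation}
f=\frac{q_++q_-}{1+q_+q_-},\qquad g=\frac{1-q_+q_-}{1+q_+q_-},
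\end{equation}
where
\begin{equation}
\pm\dot q_\pm=\Delta(1-q_\pm^2)-2(\epsilon-\rmi\nu)q_\pm .
\label{eq:riccati}
\end{equation}
The amplitude $q_+$ is integrated from the remote past and $q_-$ from
the remote future. Both satisfy $|q_\pm|\leq1$. The gap equation and the
azimuthal current in the rotating frame are
\begin{align}
\Delta&=\cG[\Delta]\equiv\frac1y\int_0^{E_c}\rmd\epsilon\,
\langle\mathrm{Re}\,f\rangle,
\label{eq:gap}\\
j&=\frac{k}{\pi^2}\int_0^\infty\rmd\epsilon\,
\langle p_\phi\,\mathrm{Im}\,g\rangle .
\label{eq:current}
\end{align}
The brackets denote the average over the local Fermi sphere. The cutoff
$E_c=2k^2/\rme^2$ is fixed by matching to the renormalized gap of the
uniform gas, $4k^2\rme^{-2-y}$.

This reduction is standard, and we take it as our starting point. It
neglects terms of relative order $\Delta/k^2$. Near $y=\Lambda$ the
Fermi energy is at least $c\,\rme^\Lambda/\Lambda^2$, while the pairing
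field, the level energies and the inverse time scales are powers of
$\Lambda$. The neglected terms there are thus suppressed by a power of
$\cN$. The reduction fails in the outermost layer $k\lesssim R^{1/3}$,
but the coupling in that layer is negligible, and the orbits that fix
$\Omega_u$ do not enter it.

At fixed $\gamma$ we also neglect the pairing correction to the central
density profile, which is exponentially small in $1/\gamma$.
Sections~\ref{sec:gap} and \ref{sec:andreev} involve no further
approximation.

\section{Bounding the solution of the gap equation}
\label{sec:gap}

Define
\begin{equation}
y_-=\Lambda-10\ln\Lambda,\qquad y_+=\Lambda+22 .
\end{equation}
We call the region $y\leq y_-$ the core and the region $y>y_+$ the
shell. For large $\Lambda$ two statements hold.

(i) For $\nu=0$, Eq.~(\ref{eq:gap}) has a non-negative solution with
\begin{equation}
\Delta\geq\Lambda^3\qquad\text{for }y\leq y_- .
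\label{eq:lower}
\end{equation}
Every continuous non-negative solution other than zero obeys this bound.

(ii) For any $\Omega$ and $\kappa$, every bounded solution obeys
\begin{equation}
|\Delta|\leq\Delta_+\equiv\frac{11}{3\gamma y_+^2\tau^2}
=\frac{33\gamma y^2}{(y-y_+)^2}
\label{eq:upper}
\end{equation}
in the shell. Here
\begin{equation}
\tau=\frac{k_+-k}{3k_0}=\frac{y-y_+}{3\gamma yy_+},
\label{eq:tau}
\end{equation}
and $k_+$ is the Fermi momentum at $y_+$. Moreover,
\begin{equation}
|j|\leq Ck^2/\tau\qquad\text{for }y\geq y_++1 .
\label{eq:jbound}
\end{equation}

The proofs are in Appendices~\ref{app:lower} and \ref{app:upper}. They
use sub- and supersolutions, in the spirit of the theory of monotone
concave operators \cite{Krasnoselskii}. Between core and shell the Fermi
momentum changes only by a fraction $O(\delta)$. On the scale of the
edge levels, the pairing field is therefore a step at $k=k_s$.

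\section{Solving the Andreev equation}
\label{sec:andreev}

In this section $\nu=0$. Until its last paragraph we take
$s_0<1/\sqrt2$.

\subsection{Time of flight}

Consider a surface $y=Y$ with $|Y-\Lambda|\leq10\ln\Lambda$, and let
$\rho_Y$ be its radius. Outside it, Eqs.~(\ref{eq:TF}) and
(\ref{eq:orbit}) give
\begin{equation}
\ddot X=-2(2X-R^2+p_z^2)\,[1+O(1/\Lambda)] .
\end{equation}
Because $s_0<1/\sqrt2$, this restoring force lies between $cR^2$ and
$CR^2$. Its relative error therefore carries over to the duration
$T=\int\rmd\dot X/\ddot X$ of an excursion. An orbit that crosses the
surface with radial momentum $p_\rho$ returns after the time
\begin{equation}
T=\arctan\Bigl(\frac{2\rho_Yp_\rho}{2\rho_Y^2-R^2+p_z^2}\Bigr)
[1+O(1/\Lambda)] .
\label{eq:T}
\end{equation}

At fixed $\ell=\rho_Yp_\phi$ the leading term is largest for $p_z=0$.
Write $s=\sin\vartheta$ and $p_\rho/p_\phi=\tan\chi$. Up to relative
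errors $O(\delta)$ we then have $\ell=\frac12R^2\sin2\vartheta\cos\chi$
and $\tan T=\tan2\vartheta\sin\chi$. Thus
\begin{equation}
W(Y)\equiv\max|\ell|T=\tfrac12R^2J(s)\,[1+O(\delta)],
\label{eq:W}
\end{equation}
with
\begin{equation}
J(s)=\sin2\vartheta\max_{0\leq\chi\leq\pi/2}
\cos\chi\,\arctan(\tan2\vartheta\sin\chi).
\label{eq:J}
\end{equation}
The function $J$ is increasing. It equals $2s^2+O(s^4)$ at small $s$ and
tends to $\pi/2$ as $s\to1/\sqrt2$. On the maximizing orbit
$cs\leq T\leq Cs$.

Between excursions, every orbit spends at least a time $c$ in the core.
Indeed $\ddot X\leq2(k^2-X)$, and this is negative for
$X\geq\rho_Y^2-cR^2$. The inner turning point lies below that value,
while $|\dot X|\leq2Rk_0$.

\subsection{Lowest level}

Substituting $\rmi\psi_1/\psi_2=\rme^{\rmi\theta}$ in
Eq.~(\ref{eq:andreev}) gives
\begin{equation}
\dot\theta=2E-2\Delta(t)\sin\theta .
\label{eq:theta}
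\end{equation}
The function $\Delta(t)$ is periodic. By the oscillation theory of
periodic Dirac operators \cite{Weidmann}, the bottom $E_0$ of the
positive spectrum is the supremum of the energies for which $\theta(t)$
stays bounded.

The radial action of the orbit selects a Bloch phase within each band
\cite{Baranov}. This phase runs through a full period when $p_z^2$
changes by $O(1)$, which has a negligible effect on the orbit. As $p_z$
is continuous, the band bottom is attained, and
$\Omega_u=\min E_0/|\ell|$.

\emph{Lower bound.} Take $\Omega=(\pi-2/\Lambda)/2W(y_-)$ and
$E=\Omega|\ell|$. On an orbit that stays in the core,
$E\leq C/s^2\leq C\Lambda^2$. By Eq.~(\ref{eq:lower}), $\theta$ then
cannot pass $\pi/2$.

On any other orbit $|\ell|\leq CsR^2$, so $E\leq C\Lambda$. Suppose that
$0\leq\theta\leq1/\Lambda$ when the orbit leaves the core. The phase
cannot become negative. Since $\Delta\geq0$, it grows by at most
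$2ET\leq\pi-2/\Lambda$ during the excursion. Back in the core,
$\dot\theta\leq-\Lambda^3\sin\theta$ on the interval
$[1/\Lambda,\pi-1/\Lambda]$. The phase therefore returns below
$1/\Lambda$ within the time $2\Lambda^{-3}\ln(2\Lambda)$, and it stays
there until the next excursion. So $\theta$ is bounded on all orbits,
and
\begin{equation}
\Omega_u\geq\frac{\pi-2/\Lambda}{2W(y_-)} .
\label{eq:Oulow}
\end{equation}

\emph{Upper bound.} Take the maximizing orbit for $Y=y_+$, and let it
enter the shell at $t=0$. Concavity of $X(t)$ gives
$X(t)-X(0)\geq cR^2st$ for $t\leq T/2$. By Eq.~(\ref{eq:TF}),
$k_+^2-k^2\geq X(t)-X(0)$. Hence $\tau\geq ct$, and
Eqs.~(\ref{eq:upper}) and (\ref{eq:s}) yield
\begin{equation}
\Delta(t)\leq\frac{CT}{\Lambda t^2},\qquad0<t\leq T/2 .
\end{equation}

Start with $\theta=0$ at $t_0=T/\Lambda$, and let $ET<\pi$. Using
$\sin\theta\leq\theta\leq2Et$ we find
\begin{align}
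\theta(T/2)&\geq E(T-2t_0)-4E\int_{t_0}^{T/2}\rmd t\,t\,\Delta(t)
\nonumber\\
&\geq ET(1-C\delta).
\end{align}
Choose $E=(\pi/2T)(1+2C\delta)$, so that $\theta(T/2)>\pi/2$. Since
$\Delta(T-t)=\Delta(t)$, the function $\pi-\theta(T-t)$ also solves
Eq.~(\ref{eq:theta}). It lies below $\theta$ at $T/2$ and reaches $\pi$
at $T-t_0$. Thus $\theta$ passes $\pi$ before the orbit leaves the
shell.

For $\pi\leq\theta\leq2\pi$ we have $\dot\theta=2E+2\Delta|\sin\theta|$.
The core therefore carries $\theta$ beyond $2\pi$ in a time
$O(\Lambda^{-3}\ln\Lambda)$. This repeats in every period, so $\theta$
is unbounded and
\begin{equation}
\Omega_u\leq\frac{\pi}{2W(y_+)}\,[1+O(\delta)] .
\label{eq:Ouup}
\end{equation}

Finally, fix $s$ between $1/\sqrt2$ and $1$. Then $\gamma=O(1/\Lambda)$.
Nearly circular orbits with $p_z\simeq0$ have $\ell\simeq R^2/2$ and
$y\simeq\sqrt2s\Lambda$, so they lie entirely in the shell.
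Equation~(\ref{eq:theta}) shows that $E_0\leq\max_t\Delta(t)$, which is
$O(1/\Lambda)$ by Eq.~(\ref{eq:upper}). In this range
\begin{equation}
\Omega_u=O(\Lambda^{-1}R^{-2}).
\label{eq:Ousmall}
\end{equation}

\section{Free energy of a vortex}
\label{sec:vortex}

We now compute $F_1-F_0$ for $\Omega=O(\Lambda/R^2)$. Here we use the
London description of the paired gas, as in Refs.~\cite{BV,Urban}. Let
$v=\kappa/2\rho-\Omega\rho$ be the superfluid velocity in the rotating
frame. Where the local gap greatly exceeds the Doppler shift and the
gradient scales, the gas is fully paired and $j=nv$. Where pairs start
to break, $|j|$ is at most of order $n|v|$.

The winding number is only a parameter in the radial equations, so we
may vary it continuously. The Hellmann-Feynman theorem gives
\begin{equation}
F_1-F_0=\pi\int_0^1\rmd\kappa\int_0^R\rmd\rho\;j(\rho).
\label{eq:HF}
\end{equation}
We split the radial integral into four parts.

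The first part extends over a few coherence lengths
$\xi=k_0/\pi\Delta_0$ around the axis, where
$\Delta_0=4k_0^2\rme^{-2-1/\gamma}$. It gives the usual vortex core
energy, which is $O(n_0)$ \cite{BV}.

The second part is the rest of the region $y\leq y_-$. There the local
gap is at least $c\Lambda^8$. The rotational Doppler shift is
$O(\Lambda)$ and the gradient scale is $|\dot y|=O(\Lambda^2)$. Hence
$j=nv$, and this part contributes
\begin{equation}
\frac{\pi n_0}{4}\Bigl[\ln\frac R\xi+O(1)\Bigr]
-\frac\Omega2\int_{y\leq y_-}\rmd^2\rho\;n ,
\end{equation}
with $\ln(R/\xi)=\Lambda-1/\gamma+O(1)$.

The third part is the layer $y_-<y<y_++1$. It holds $O(k_s^5\delta)$
particles and contributes
$O[(\Omega+R^{-2})k_s^5\delta]=O(n_0\ln\Lambda)$.

In the remaining part the London description fails, and we use
Eq.~(\ref{eq:jbound}). Equations~(\ref{eq:TF}) and (\ref{eq:tau}) give
$\rmd\rho\leq Ck\,\rmd\tau$, and $\tau$ varies by a factor $y_++1$. The
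contribution is at most $Ck_s^3\int\rmd\tau/\tau=O(n_0\ln\Lambda)$.

Adding the four parts, we obtain
\begin{equation}
F_1-F_0=\frac{\pi n_0}{4}\Bigl(\Lambda-\frac1\gamma\Bigr)
-\frac{\Omega\,\cN_s}{2}+O(n_0\ln\Lambda).
\label{eq:dF}
\end{equation}
Here $\cN_s=\cN-2k_s^5/15\pi$ is, to this accuracy, the number of
particles in the core.

\section{Results}
\label{sec:results}

\subsection{Unpairing}

Combining Eqs.~(\ref{eq:W}), (\ref{eq:Oulow}) and (\ref{eq:Ouup}) and
restoring units, we find for $s\leq s_0<1/\sqrt2$
\begin{equation}
\Omega_u=\frac{\pi}{J(s)}\,\frac{\hbar}{MR^2}\,[1+O(\delta)] .
\label{eq:Ou}
\end{equation}
At fixed $k_0|a|$ we have $s=O(1/\Lambda)$, and this becomes
\begin{equation}
\frac{\Omega_u}{\omega}=\frac2\pi\,\frac{a^2}{\lambda^2}\,
\ln^2\Bigl(\frac{2\mu}{\hbar\omega}\Bigr)\,[1+O(\delta)] .
\label{eq:Oufixed}
\end{equation}
In this limit the first pairs break on orbits that leave the core at
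$45^\circ$.

The lower bound (\ref{eq:Oulow}) used only that the core is paired and
that $\Delta\geq0$. No other vortex-free state with these two properties
can therefore carry unpaired fermions appreciably below $\Omega_u$.

We can also follow the angular momentum into phase B. Let
$\Lambda\to\infty$ and $s\to0$ at fixed $x=\Omega/\Omega_u$. The Doppler
shift stays far below the gap in the core, and Eq.~(\ref{eq:upper})
holds at any $\Omega$. The pairing field thus remains a step, with
levels $(2i+1)\pi/2T$, $i=0,1,\ldots$ \cite{dGSJ}. Every level below
$\Omega\ell$ is filled by two quasiparticles, one for each component.

Let $\hat p$ be the direction of the momentum at the step. Then
$\ell=Rk_s\hat p_\phi$ and $T=2k_s\hat p_\rho/R$. Summing with the
measure $\rmd\ell\,\rmd p_z/2\pi$ gives
\begin{equation}
\mathcal{L}_z\simeq\frac{R^2k_s^3}{\pi}
\int_{\hat p_\rho,\hat p_\phi>0}\!\!\rmd^2\hat p\;\hat p_\rho\hat p_\phi
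\bigl\lfloor x\hat p_\rho\hat p_\phi+\tfrac12\bigr\rfloor .
\end{equation}
For large $x$ this tends to $\Omega R^2(\cN-\cN_s)$, the value for a
rigidly rotating shell. Just above $x=1$ only the ellipse
$\hat p_z^2+2(\chi-\pi/4)^2<x-1$ contributes, so
\begin{equation}
\mathcal{L}_z\simeq\frac{R^2k_s^3}{2\sqrt2}\,
\frac{\Omega-\Omega_u}{\Omega_u}.
\end{equation}
This is the exponent $\beta=1$ of Ref.~\cite{WS}, together with its
amplitude in a large cloud.

\subsection{Vortex formation}

Equation~(\ref{eq:dF}) changes sign at
\begin{equation}
\frac{\Omega_c}{\omega}=\frac{5}{4k_0^2\lambda^2}\,
\frac{\Lambda-1/\gamma}{1-5\gamma/6-(\gamma\Lambda)^{-5}}\,
[1+O(\delta)] .
\label{eq:Oc}
\end{equation}
The term $(\gamma\Lambda)^{-5}$ comes from the unpaired shell, which
takes no part in the flow around the vortex. Without it,
Eq.~(\ref{eq:Oc}) is the cylindrical version of the result of
Ref.~\cite{BV}, with the Hartree term included.

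At fixed $s$ the shell raises $\Omega_c$ by the factor $1/(1-s^5)$, and
\begin{equation}
\Omega_c\simeq\frac{\hbar}{MR^2}\,
\frac{5\Lambda/4}{1+s+s^2+s^3+s^4}.
\label{eq:Ocs}
\end{equation}
As $s$ approaches one the core shrinks away, but this expression tends
to the nonzero value $\hbar\Lambda/4MR^2$. Our expansion does not cover
the window $1-s\to0$, where the vortex phase ends. It therefore does not
describe the upturn of $\Omega_c$ near that end \cite{WS}.

\subsection{Phase diagram}

For small $s$, Eqs.~(\ref{eq:Ou}) and (\ref{eq:Oc}) give
\begin{equation}
\frac{\Omega_u}{\Omega_c}=\frac{2\pi}{5}\,\gamma^2\Lambda\,
\frac{1-5\gamma/6}{1-1/(\gamma\Lambda)}\,[1+O(\delta+s^2)] .
\label{eq:ratio}
\end{equation}
At fixed $k_0|a|$ the ratio diverges,
\begin{equation}
\frac{\Omega_u}{\Omega_c}\simeq\frac{16}{25\pi}\,(k_0a)^2
\Bigl(1-\frac{5k_0|a|}{3\pi}\Bigr)\ln\cN .
\label{eq:diverge}
\end{equation}
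So for every fixed interaction strength in our range, a large enough
cloud passes directly from phase A to phase C. This is the conjecture of
Ref.~\cite{WS}.

This conclusion does not depend on the estimates made for the rotating
layer in Sec.~\ref{sec:vortex}. Below $\Omega_u$ the free energy $F_0$
is constant. The vortex solution at $\Omega=0$ has angular momentum
$\cN/2$ and excess energy $O(n_0\Lambda)$ \cite{BV}. Used as a trial
state, it already undercuts phase A at $\Omega=O(\Lambda/R^2)$. By
contrast, Eq.~(\ref{eq:Oulow}) gives
$\Omega_u\geq c\gamma^2\Lambda^2/R^2$.

The vortex state reached in this way has no unpaired fermions at its
edge. On the edge orbits $|\nu|T\leq(\Omega+C/R^2)W$, which just above
$\Omega_c$ is far below the threshold $\pi/2$. In the smaller clouds of
Ref.~\cite{WS}, vortices were always accompanied by unpaired fermions.

The three phases meet where the ratio (\ref{eq:ratio}) equals one. With
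$\gamma_1=[5/(2\pi\Lambda)]^{1/2}$ this happens at
\begin{equation}
\gamma_*=\gamma_1\Bigl[1-\Bigl(\frac\pi5-\frac5{12}\Bigr)\gamma_1
+O(\delta)\Bigr].
\end{equation}
To leading order the triple point lies at
\begin{equation}
(k_0|a|)_*\simeq\frac54\sqrt{\frac{\pi}{\ln\cN}},\qquad
\frac{\Omega_*}{\omega}\simeq\frac{\hbar\omega}{4\mu}\ln\cN .
\label{eq:triple}
\end{equation}

With increasing $k_0|a|$, a large cloud thus shows three regimes.
\begin{enumerate}
\item For $1/\sqrt2<s<1$, phase A survives only up to the very small
frequency (\ref{eq:Ousmall}). Phase B extends from there to the
frequency (\ref{eq:Ocs}). The value $s=1$ corresponds to
$k_0|a|\simeq5\pi/(4\ln\cN)$.
\item For $s<1/\sqrt2$ every orbit meets the core. The unpairing line
steps up to $2\hbar/MR^2$ and then follows Eq.~(\ref{eq:Ou}). The
sequence of phases is still A, B, C.
\item Beyond the triple point, phase B is absent and the sequence is
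A, C.
\end{enumerate}

These formulas are asymptotic, and they converge slowly. For $\cN=1000$
and $a=-0.1\lambda$, Eqs.~(\ref{eq:TF}) and (\ref{eq:N}) give
$\Lambda\approx3.8$ and $s\approx0.6$. The leading terms are then
$\Omega_u\approx0.08\,\omega$ and $\Omega_c\approx0.07\,\omega$, whereas
Ref.~\cite{WS} finds $0.05\,\omega$ and $0.149\,\omega$. At so small a
$\Lambda$ they give the scale of the two frequencies but not their
order. The trends do agree. Equation~(\ref{eq:Oufixed}) increases with
$|a|$, and with $\cN$ at fixed $a$ \cite{WS}. It decreases with $\cN$ at
fixed $k_0|a|$ \cite{Warringa}.

\section{Conclusions}
\label{sec:conclusions}

We have derived the unpairing line and the vortex line of a rotating
Fermi gas at large particle number. Within quasiclassical HFB theory,
the unpairing frequency follows from matching upper and lower bounds.
The vortex frequency relies in addition on the London description of the
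paired core.

The order of the two transitions has a simple origin. The paired core
ends where $k|a|=\pi/2\Lambda$. At fixed central coupling the shell
therefore takes up an ever smaller fraction of a growing cloud. Its
levels rise in proportion to $\Lambda$, and their angular momenta fall
to a fraction of order $1/\Lambda$ of those in the bulk. In units of
$\hbar/MR^2$, the unpairing frequency then grows like $\Lambda^2$, while
the vortex frequency grows only like $\Lambda$.

The gas at the step is very weakly coupled. Induced interactions rescale
$E_c$ by a constant factor \cite{GMB}, which moves the step by only
$O(1)$ in $y$. We therefore expect Eq.~(\ref{eq:Oufixed}) to hold beyond
mean-field theory, although we have not shown this. Locating the triple
point at experimental particle numbers will require the subleading
terms. They could be obtained from Eqs.~(\ref{eq:gap}) and
(\ref{eq:theta}), which do not need to resolve the Fermi wavelength.

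\appendix

\section{Lower bound on the pairing field}
\label{app:lower}

Let $\nu=0$ and $\Delta\geq0$. Then $0\leq q_\pm\leq1$, and the
right-hand side of Eq.~(\ref{eq:riccati}) increases with $\Delta$. By
the comparison theorem for first-order equations, $q_\pm$ increase with
$\Delta$. Since $\partial f/\partial q_\pm\geq0$, the map $\cG$ is
monotone.

For $0<\alpha\leq1$, the function $\alpha q_\pm$ is a subsolution of
Eq.~(\ref{eq:riccati}) with pairing field $\alpha\Delta$. Also
$f(\alpha q_+,\alpha q_-)\geq\alpha f(q_+,q_-)$. Hence
\begin{equation}
\cG[\alpha\Delta]\geq\alpha\,\cG[\Delta].
\label{eq:concave}
\end{equation}

Let $\rho_1$ be the radius at which $y=y_1\equiv\Lambda-9\ln\Lambda$.
Because $s\leq s_0$, we have $\rho_1\geq cR$. Define
\begin{equation}
\Delta_-=D\max(\zeta,0),\quad
\zeta=\frac{\rho_1^2-\rho^2}{k_0^2},\quad D=\Lambda^6 .
\end{equation}
We claim that
\begin{equation}
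\cG[\Delta_-]\geq(1+1/\Lambda)\,\Delta_- .
\label{eq:sub}
\end{equation}
It suffices to show that $y\,\cG[\Delta_-]\geq(y+1)D\zeta$ for
$\rho\leq\rho_1$. In that region Eq.~(\ref{eq:s}) gives, for large
$\Lambda$,
\begin{equation}
\ln(E_c/D)\geq\Lambda-8\ln\Lambda-\tfrac12\geq y+3 .
\end{equation}

From $\Delta_-\leq D$ it follows that $q_\pm\leq D/2\epsilon$. We insert
this in the nonlinear term of Eq.~(\ref{eq:riccati}) and in the
denominator of $f$. For $\epsilon\geq D$ the result is
\begin{equation}
f\geq\Bigl(1-\frac{D^2}{2\epsilon^2}\Bigr)
\int_0^\infty\rmd t\,\rme^{-2\epsilon t}\,\Sigma(t),
\label{eq:flow}
\end{equation}
where $\Sigma(t)=\Delta_-(t)+\Delta_-(-t)\geq0$. By
Eq.~(\ref{eq:orbit}), $\ddot\zeta\geq-2$. Therefore
\begin{equation}
\Sigma(t)\geq2D(\zeta-t^2),\qquad
\Sigma(t)\geq D(|\dot\zeta|t-t^2),
\label{eq:two}
\end{equation}
with $\zeta$ and $\dot\zeta$ evaluated at $t=0$.

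For $\zeta\geq1/4D^2$ we use the first inequality and integrate
Eq.~(\ref{eq:flow}) from $D$ to $E_c$. This gives
\begin{equation}
y\,\cG[\Delta_-]\geq D\zeta\Bigl(\ln\frac{E_c}{D}-\frac14\Bigr)
-\frac1{4D}\geq(y+1)D\zeta .
\end{equation}
For $0\leq\zeta<1/4D^2$ we use the second inequality, bound the
prefactor in Eq.~(\ref{eq:flow}) below by $1/2$, and integrate from $D$
to $2D$. This gives
\begin{equation}
y\,\cG[\Delta_-]\geq\frac{\langle|\dot\zeta|\rangle}{16}-\frac3{64D}.
\end{equation}
Here $\langle|\dot\zeta|\rangle=\rho k/k_0^2\geq c/\Lambda$, whereas
$(y+1)D\zeta\leq\Lambda^{-5}$. This proves Eq.~(\ref{eq:sub}).

The iterates of $\cG$ starting from $\Delta_-$ increase and are bounded
by $E_c/y$. They converge to a solution $\Delta\geq\Delta_-$.

Now let $\Delta$ be any continuous non-negative solution other than
zero. It is positive on some annulus, and an open set of nearly radial
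orbits joins that annulus to any point with $\rho<R$. So
$\Delta=\cG[\Delta]$ is positive on $[0,\rho_1]$. Let $\alpha>0$ be the
largest number not exceeding one for which $\Delta\geq\alpha\Delta_-$.
Monotonicity and Eqs.~(\ref{eq:concave}) and (\ref{eq:sub}) give
$\Delta\geq\alpha(1+1/\Lambda)\Delta_-$. This forces $\alpha=1$.

Finally, $y_-\leq y_1-1$. For $y\leq y_1-1$, Eq.~(\ref{eq:TF}) gives
\begin{equation}
\zeta\geq\frac{k^2-k(\rho_1)^2}{3k_0^2}
\geq\frac{2k_s^2}{3\Lambda k_0^2}\geq\frac1{\Lambda^3}.
\end{equation}
Equation~(\ref{eq:lower}) follows.

\section{Upper bounds on the pairing field and the current}
\label{app:upper}

Here $\nu(t)$ and the sign of $\Delta$ are arbitrary. Let $S$ be the
supremum of $|\Delta|/\Delta_+$ over the shell. It is finite because
$\Delta_+\geq33\gamma$. Fix a point of the shell and put $h=S\Delta_+$
at that point.

By Eq.~(\ref{eq:TF}), $|\dot k|\leq3k_0$, so $|\dot\tau|\leq1$. An orbit
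through the point therefore stays in the shell for $|t|\leq\tau/2$.
During that time
\begin{equation}
|\Delta(t)|\leq\frac{h}{(1-|t|/\tau)^2}
\leq h\Bigl(1+\frac{6|t|}{\tau}\Bigr).
\end{equation}
Equation~(\ref{eq:riccati}) implies
$\pm\partial_t|q_\pm|\leq|\Delta|-2\epsilon|q_\pm|$. Starting from
$|q_\pm|\leq1$ at $t=\mp\tau/2$, we obtain $|q_\pm(0)|\leq w$, where
\begin{equation}
w=\rme^{-\epsilon\tau}+h\int_0^{\tau/2}\rmd t\,
\Bigl(1+\frac{6t}{\tau}\Bigr)\rme^{-2\epsilon t}
\leq\frac{\epsilon_0}{2\epsilon}
\end{equation}
and $\epsilon_0=2/\tau+4h$.

For $\epsilon\geq\epsilon_0$ we have $w\leq1/2$, and so
\begin{equation}
|f|\leq2w+\tfrac83w^3,\qquad|g-1|\leq\tfrac83w^2 .
\label{eq:high}
\end{equation}
The cubic term integrates to at most $\epsilon_0/6$. Since $E_c\leq R^2$
and $\tau\leq1$, the linear term obeys
\begin{align}
\int_0^{E_c}\!2w\,\rmd\epsilon
&\leq\frac2\tau+h\int_0^{\tau/2}\!\rmd t\,
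\Bigl[\min\Bigl(2E_c,\frac1t\Bigr)+\frac6\tau\Bigr]
\nonumber\\
&\leq\frac2\tau+(\Lambda+4)h .
\end{align}

For $\epsilon<\epsilon_0$ we use that the operator in
Eq.~(\ref{eq:andreev}) is self-adjoint. With $\rmd m(E)$ its local
spectral measure,
\begin{equation}
\mathrm{Re}\,g=\int\frac{\epsilon\,\rmd m}{\epsilon^2+E^2},\qquad
\mathrm{Re}\,f=\int\frac{E\,\rmd m'}{\epsilon^2+E^2}.
\end{equation}
Here $|\rmd m'|\leq\rmd m$, because
$|\psi^\dagger\sigma_x\psi|\leq\psi^\dagger\psi$. The kernel satisfies
\begin{equation}
\Bigl|\frac{E}{\epsilon^2+E^2}-\frac{E}{\epsilon_0^2+E^2}\Bigr|
\leq\frac{|E|}{\epsilon^2+E^2}\,\frac{\epsilon_0^2}{\epsilon_0^2+E^2}.
\end{equation}
For any $\epsilon_1\leq\epsilon_0$ it follows that
\begin{equation}
\Bigl|\int_0^{\epsilon_1}\!\rmd\epsilon\,\mathrm{Re}\,f\Bigr|
\leq\epsilon_0\Bigl[|f(\epsilon_0)|+\frac\pi2|g(\epsilon_0)|\Bigr]
\leq4\epsilon_0 .
\label{eq:low}
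\end{equation}
The last step uses $|f(\epsilon_0)|\leq4/3$ and
$|g(\epsilon_0)|\leq5/3$.

Adding the three contributions to Eq.~(\ref{eq:gap}), we find
\begin{equation}
y|\Delta|\leq\frac{11}{\tau}+(\Lambda+21)h .
\end{equation}
Equations~(\ref{eq:upper}) and (\ref{eq:tau}) give
$11/\tau\leq(y-y_+)\Delta_+$. Hence
\begin{equation}
\frac{|\Delta|}{\Delta_+}\leq\frac{y-y_++(y_+-1)S}{y}.
\end{equation}
If $S>1$, the right-hand side is at most $1+(S-1)(1-1/y_+)$ throughout
the shell. This is smaller than $S$, a contradiction. So $S\leq1$, which
is Eq.~(\ref{eq:upper}).

The function $\mathrm{Im}\,g$ has the same representation as
$\mathrm{Re}\,f$, with $\rmd m'=-\rmd m$. The argument leading to
Eq.~(\ref{eq:low}), together with Eq.~(\ref{eq:high}), gives
$|\int_0^\infty\rmd\epsilon\,\mathrm{Im}\,g|\leq5\epsilon_0$. For
$y\geq y_++1$ we have $\Delta_+\leq22/\tau$, so $\epsilon_0\leq90/\tau$.
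Inserting this in Eq.~(\ref{eq:current}) proves Eq.~(\ref{eq:jbound}).

\end{document}
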